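\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\def\a{\alpha}
\def\pa{\partial}
\def\les{\lesssim}
\def\tv{\widetilde v}
\def\tSi{\widetilde\Sigma}
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\jx{\langle x\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}
\title{Integrated local energy decay for defocusing semilinear wave equations on Schwarzschild spacetimes: the full range of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the integrated local energy decay estimate for large solutions of $\Box_g\phi=|\phi|^{p-1}\phi$ on Schwarzschild spacetimes for every $1<p<5$, with a constant depending only on $p$ and the mass. Mei, Wei and Yang proved it for $p>p_0\approx1.52$ and asked whether this restriction can be removed. We reduce the estimate to the absence of non-radiating solutions, and we exclude these with multipliers that depend on the energy of the solution.
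\end{abstract}

\section{Introduction}

We consider real solutions of the defocusing equation
\begin{equation}\label{main}
\Box_g\phi=|\phi|^{p-1}\phi,\qquad 1<p<5,
\end{equation}
on the Schwarzschild spacetime of mass $M>0$, whose exterior metric is
\[
g=-(1-\mu)dt^2+(1-\mu)^{-1}dr^2+r^2d\omega^2,\qquad \mu=\frac{2M}r .
\]
For large data, the study of decay starts from an integrated local energy estimate. In Minkowski space the multiplier of Morawetz \cite{Mo} gives one for every $p>1$. For linear waves on Schwarzschild spacetimes such estimates were developed in \cite{BS03,BSt,DR,MMTT}, among other works. Blue and Soffer \cite{BS07} treated large solutions for the nonlinearity $(1-\mu)^{\frac{p-3}2}|\phi|^{p-1}\phi$, which agrees with \eqref{main} only when $p=3$.

The closest earlier work is that of Mei, Wei and Yang \cite{MWY}. They proved the estimate for \eqref{main} when $p>p_0\approx1.52$, and used it to obtain pointwise decay for $p>\frac{1+\sqrt{17}}2$. The sharp rates in the latter range were found in \cite{MWY2}. In \cite[Remark 1.1]{MWY} they asked whether the integrated estimate holds for all $p>1$. We show that it does.

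\subsection{Schwarzschild spacetimes and energy flux}
We use the setting of \cite{MMTT,MWY}. Let
\[
r^*=r-3M+2M\log\frac{r-2M}M,\qquad \tv=t+r^*-\lambda(r).
\]
Here $\lambda\ge r^*$ is smooth across $r=2M$, equals $r^*$ for $r\ge\frac52M$, and satisfies $\lambda'>0$ and $(1-\mu)\lambda'<2$. For $r_0<2M$ close to $2M$, the region $\mathcal M=\{\tv\ge0,\ r\ge r_0\}$ is foliated by the spacelike level sets $\tSi_{\tv}$ of $\tv$. In the coordinates $(\tv,r,\omega)$ put
\begin{align*}
\cE(\tv)&=\int_{\tSi_{\tv}}\big(r^2|\pa\phi|^2+\phi^2+pr^2|\phi|^{p+1}\big)dr\,d\omega,\qquad \cE_0=\cE(0),\\
\mathcal W[\phi]&=\frac{|\pa_r\phi|^2}{r^2}+\Big(1-\frac{3M}r\Big)^2\Big(\frac{|\pa_{\tv}\phi|^2}{r^2}+\frac{|\slashed\nabla\phi|^2}r\Big)+\frac{\phi^2}{r^4}+\frac pr|\phi|^{p+1}.
\end{align*}

\subsection{Statement of the main theorem}
\begin{thm}\label{T1}
Let $1<p<5$, and let $\phi$ solve \eqref{main} with smooth, compactly supported data on $\tSi_0$. Then
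\[
\sup_{\tv\ge0}\cE(\tv)+\iint_{\mathcal M}\mathcal W[\phi]\,d\mathrm{vol}\le C\cE_0,
\]
where $C$ depends only on $p$ and $M$.
\end{thm}

\begin{Remark}
This is part (1) of \cite[Theorem 1]{MWY} with no lower bound on $p$. There is no assumption of symmetry or smallness, and $C$ does not depend on the energy. We do not extend the range of parts (2) and (3) of that theorem.
\end{Remark}
\begin{Remark}
For $p$ near $1$ the constant comes from a compactness argument, and we claim no uniformity as $p\to1$. At $p=1$, equation \eqref{main} is the Klein--Gordon equation, which sees the stable bound orbits of massive particles.
\end{Remark}

\subsection{Comments on the proof}
The nonlinearity acts like a mass term, and for small $p$ gravity attracts this mass in the region $3M<r<\frac{2p}{p-1}M$. There the usual multipliers give the potential energy the wrong sign. A rapidly growing multiplier corrects the sign but produces a negative multiple of $\phi^2$. Thus small and large amplitudes can each be controlled, and the difficulty lies in between.

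In Section \ref{S3} we switch slowly in time between two such multipliers. If the theorem fails, we obtain a nonzero solution that radiates neither to infinity nor into the black hole.

In Section \ref{S4} we exclude this solution. Its conserved energy $E$ bounds the effective mass from above, and we use a convex exponential weight just strong enough for this mass. Where the weight is bent back, the concavity is absorbed by the potential energy, up to an additive constant. This constant is an explicit multiple of $E$. A virial identity, commuted with half an angular derivative, bounds $E$ by the same constant. The two bounds are incompatible for every $p$. The last comparison is numerical, so Section \ref{S4} keeps track of all constants.

Several ingredients are borrowed. The multipliers have the form used in \cite{BS03,BSt,DR,MMTT}, and fractional angular derivatives were used at the photon sphere in \cite{BS09}. Convex exponential weights are Carleman weights; see \cite{MST} for local energy decay and \cite{AS} for nonlinear waves. The absorption of a quadratic term up to a constant is the mechanism behind the Keller--Osserman bound \cite{Ke,Os}. The division into compactness and rigidity is in the spirit of \cite{KM}.

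We write $A\les B$ for $A\le CB$, where $C$ may depend on $p$, $M$ and fixed cutoffs.

\section{Vector field method and preliminary estimates}\label{S2}

By scaling we take $M=1$. Write $x=r^*$, let a prime denote $d/dx$, and set
\[
\a=\frac2{p-1},\qquad\theta=\frac1{\a+1},\qquad\psi=\frac{r\phi}3,\qquad\cN=|\psi|^{p-1}\psi .
\]
In the exterior $\R_t\times\R_x\times S^2$, equation \eqref{main} becomes
\begin{equation}\label{red}
\psi_{tt}-\psi_{xx}-U\Delta\psi+V\psi+F\cN=0,\qquad
U=\frac{1-\mu}{r^2},\quad V=\frac{2(1-\mu)}{r^3},\quad F=(1-\mu)\Big(\frac3r\Big)^{2/\a}.
\end{equation}
Here $\nabla$ and $\Delta$ act on the unit sphere, which has total measure $1$. We write $\|\cdot\|$ for the norm of $L^2(S^2)$, and $\psi_\ell$ for the component of $\psi$ of degree $\ell$. Integrals at a fixed time are taken with respect to $dx\,d\omega$. Put
\begin{gather*}
e[\psi]=\psi_t^2+\psi_x^2+U|\nabla\psi|^2+V\psi^2,\qquad E=\int\frac12e[\psi]+\frac F{p+1}|\psi|^{p+1},\\
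e^\sharp=\psi_x^2+\frac{\psi^2}{\jx^2}+\frac{x^2}{\jx^2}\big(\psi_t^2+U|\nabla\psi|^2\big)+F|\psi|^{p+1},\qquad \jx=\sqrt{1+x^2}.
\end{gather*}
For $p\le3$, Sobolev embedding and finite speed of propagation give global solutions of \eqref{red} in the energy class, and $E$ is conserved. Most of the paper is devoted to the following estimate.

\begin{thm}\label{T2}
Let $1<p\le\frac53$. Every finite energy solution of \eqref{red} satisfies $\int_\R\int\jx^{-3/2}e^\sharp\,dt\les E$.
\end{thm}

Define
\[
Y=\a\frac{F'}F=\frac{2(\a+2-r)}{r^2},\qquad \bar x=x|_{r=\a+2}=\a-1+2\log\a .
\]
On $[0,\bar x]$ the function $F$ increases from $F(0)=\frac13$, while $Y$ and $FY$ decrease to $0$. Also $U'=-2(1-\mu)(r-3)r^{-4}$, and $-xV'\ge0$ outside $\frac83<r<3$.

For functions $f(x)$ and $q(x)$, integration by parts gives
\begin{align}
-\frac d{dt}\int\psi_t\Big(f\psi_x+\frac12f'\psi\Big)&=\cQ_f:=\int f'\psi_x^2-\frac14f'''\psi^2-\frac12fV'\psi^2-\frac12fU'|\nabla\psi|^2+\frac\theta2F(f'-Yf)|\psi|^{p+1},\label{mor}\\
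\frac d{dt}\int q\psi\psi_t&=\int q\big(\psi_t^2-\psi_x^2-U|\nabla\psi|^2-V\psi^2-F|\psi|^{p+1}\big)+\frac12q''\psi^2.\label{lag}
\end{align}
We allow jumps in $f''$. When $f'>0$ we write
\[
\eta=\frac{f''}{f'},\qquad\zeta=\frac f{f'},\qquad z=Y\zeta,\qquad\text{so that}\quad\zeta'=1-\eta\zeta .
\]
The coefficient of $|\psi|^{p+1}$ in $\cQ_f$ is then $\frac\theta2Ff'(1-z)$. With $w=\sqrt{f'}\,u$,
\begin{equation}\label{wform}
\int f'u'^2-\frac14f'''u^2=\int w'^2+\frac14\int w^2\,d\eta .
\end{equation}

We need some inequalities for the function $x=r-3+2\log(r-2)$. Each involves one variable only. With $\varkappa=\frac{(1-\mu)x}{r-3}$,
\begin{equation}\label{elem}
\begin{gathered}
x^2V\le\tfrac13,\qquad\varkappa\le1.3,\qquad\varkappa\log\tfrac1{1-\mu}\le1.43\qquad(x\in\R),\\
xU\le0.11,\qquad x^2U\le1.2,\qquad\frac{2x}{r^2}\le0.336,\qquad\frac{2x(7-r)}{r^2}\le0.896\qquad(x\ge0).
\end{gathered}
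\end{equation}
The last two give
\begin{equation}\label{Z}
xY\le0.997\quad(\a\le5.3),\qquad xY\le Z:=1+0.336(\a-5.3)\quad(\a>5.3).
\end{equation}

\begin{Lem}\label{hardy}
Suppose $\int_\R u'^2+Vu^2<\infty$. Then $\int\jx^{-2}u^2\les\int u'^2+Vu^2$, and
\[
u(0)^2\le9\int_{-\infty}^0u'^2+Vu^2,\qquad u(x)^2\le\frac{r^2}2\log\frac1{1-\mu}\int_\R u'^2+Vu^2 .
\]
On $\R$ and on $(-\infty,0)$ we have
\begin{equation}\label{V}
-\frac12\int xV'u^2\ge\max\Big\{\frac14\int Vu^2-\frac13\int u'^2,\ -\frac16\int u'^2\Big\}.
\end{equation}
\end{Lem}
\begin{proof}
The first bound is Hardy's inequality. Since $V=r''/r$,
\[
u'^2+Vu^2=r^2\big((u/r)'\big)^2+(r'u^2/r)'.
\]
The pointwise bounds follow, because $r'/r=\frac19$ at $x=0$ and $\int_x^\infty r^{-2}dx=\frac12\log\frac1{1-\mu}$. The left side of \eqref{V} equals $\int\frac12Vu^2+xVuu'$, and $x^2V\le\frac13$.
\end{proof}

On the sphere we use
\begin{equation}\label{sph}
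\int u^4\le\|u\|^2\big(\|u\|^2+4\|\nabla u\|^2\big),\qquad \sum_\ell\frac{\|u_\ell\|^2}{2\ell+1}\le\|u\|_{L^{4/3}}^2 .
\end{equation}
The second is the sharp Hardy--Littlewood--Sobolev inequality \cite{Li,Be}. For the first, a set of measure $v$ has normalized perimeter at least $\sqrt{v(1-v)}$. The coarea formula then gives $\|h-\int h\|\le\int|\nabla h|$, and we take $h=u^2$.

We also quote two estimates.

\begin{Prop}\label{quoted}
\emph{(i)} \cite[Theorem 1.3]{MMTT} If $\Box_g\phi=0$, then the estimate of Theorem \ref{T1} holds without the terms $|\phi|^{p+1}$, and with $(1-\frac{3M}r)^2$ improved to $(1-\log|1-\frac{3M}r|)^{-2}$.

\emph{(ii)} \cite[Proposition 3.1 and its proof]{MWY} Theorem \ref{T1} holds for $p>p_0\approx1.52$. For every $1<p<5$ there is a compact interval $K\subset\R$ such that, for all $T$,
\begin{equation}\label{mwy}
\cE(T)+\iint_{0\le\tv\le T}\mathcal W[\phi]\,d\mathrm{vol}\les\cE_0+\iint_{0\le\tv\le T,\ x\in K}|\phi|^{p+1}d\mathrm{vol}.
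\end{equation}
\end{Prop}
Indeed, the proof in \cite{MWY} uses $p>p_0$ only to show that the coefficient $q-\frac{\operatorname{div}X}{p+1}$ of $|\phi|^{p+1}$ is $\gtrsim r^{-1}$. For every $p>1$, that coefficient is smooth, is positive near $r=2M$, and is asymptotic to $\frac{p-1}{p+1}r^{-1}$ at infinity. This gives \eqref{mwy}.

\section{Reduction to non-radiating solutions}\label{S3}

We use the following local bound. For a compact interval $K$,
\begin{equation}\label{gru}
\|\psi\|_{H^{1/2}(K\times S^2)}^2\les\int_Ke^\sharp,\qquad\|\psi\|^2_{H^{1/2}([0,1]\times K\times S^2)}\les\int_0^1\!\int_Ke^\sharp\,dt .
\end{equation}
To see this, expand in eigenfunctions of $S^2$, or in Neumann eigenfunctions of $[0,1]\times S^2$, and use the uncertainty principle $\lambda\int_Ku^2\les\int_Ku'^2+\lambda^2x^2u^2+u^2$. The two spaces embed in $L^3$ and $L^{8/3}$ respectively.

\subsection{A weighted estimate with an error}
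For a large constant $R_0$ and $R\ge4R_0$, put
\[
\rho_R=\Big(1+\frac{|x|}{R_0}\Big)^{1/2}\Big(1+\frac{|x|}R\Big)^{-2},\qquad\cK_R(t)=\int\rho_R\,e^\sharp .
\]
Given a compact interval $K$ and $\epsilon_0>0$, call an integer $j$ \emph{bad} if $\int_j^{j+1}\int_K|\psi|^{p+1}dt>\epsilon_0$. Let $\nu(T)$ be the number of bad $j$ in $[0,T)$.

\begin{Prop}\label{P31}
Let $1<p\le\frac53$. There are $R_0$, $K$, $\epsilon_0$ and $C$, independent of $R$, such that every finite energy solution satisfies
\[
\int_0^T\cK_R\,dt\le C_RE+C\nu(T),\qquad T\in\mathbb N .
\]
The last term can be omitted if $\a\le5.3$, and also for the linear equation (with the terms $|\psi|^{p+1}$ removed).
\end{Prop}
\begin{proof}
Take $f=\int_0^x\rho_R$. This function is bounded, so the quantity differentiated in \eqref{mor} is at most $C_RE$. We have
\[
d\eta\ge-\frac{dx}{2(R_0+|x|)^2},\qquad|\zeta-x|\les R_0^{-1/2}|x|^{3/2},\qquad
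\int\frac{w^2}{4(R_0+|x|)^2}\le\int w'^2+\frac{w(0)^2}{R_0}.
\]
Together with Lemma \ref{hardy}, these show that for large $R_0$
\begin{equation}\label{pos}
\int w'^2+\frac14\int w^2d\eta-\frac12\int\zeta V'w^2\gtrsim\int w'^2+\jx^{-2}w^2 .
\end{equation}
Moreover $-fU'\gtrsim\rho_Rx^2\jx^{-2}U$, and $z\le0$ outside $[0,\bar x]$. Let $\cK_R^0$ denote $\cK_R$ without the term in $\psi_t$. Then
\begin{equation}\label{Q1}
\cQ_f\ge c\cK_R^0-C\int_K|\psi|^{p+1}.
\end{equation}
If $\a\le5.3$, then $z\le0.999$ for large $R_0$ by \eqref{Z}, and the error term is absent. Identity \eqref{lag} with $q=\rho_Rx^2\jx^{-2}$ gives
\begin{equation}\label{K0}
\int_0^T\cK_R\les\int_0^T\cK_R^0+C_RE .
\end{equation}
This proves the last assertion.

Next choose a smooth, even, positive function $G$, nondecreasing in $|x|$ and equal to $1$ for large $|x|$. Take $G'/G$ so large on $(0,\bar x]$ that $(fG)'\ge2YfG$ there. For the multiplier $fG$, the angular and nonlinear terms have the good sign everywhere. The coefficients in \eqref{pos} change only by bounded functions of compact support. After enlarging $K$,
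\begin{equation}\label{Q2}
\cQ_{fG}\ge c\cK_R^0-C\int_K\psi^2 .
\end{equation}

Given $\epsilon>0$, choose $0\le\chi(t)\le1$ equal to $1$ on the bad unit intervals in $[0,T]$, with $|\chi'|+|\chi''|\le\epsilon$ and $\int\chi\le C_\epsilon\nu(T)$. Use the multiplier $f+\chi k$, where $k=f(G-1)$. Besides $(1-\chi)\cQ_f+\chi\cQ_{fG}$, it produces the term
\[
\chi'\int k\psi_t\psi_x+\frac14\chi'\frac d{dt}\int k'\psi^2 .
\]
The function $k$ has compact support and $k(0)=0$. After one integration by parts in $t$, the time integral of this term is therefore $O(E+\epsilon\int\cK_R)$.

In \eqref{Q2} we use $\psi^2\le\epsilon|\psi|^{p+1}+C_\epsilon$. The error in \eqref{Q1} is only present on intervals that are not bad, and there \eqref{gru} gives
\[
\int_j^{j+1}\!\int_K|\psi|^{p+1}\le\epsilon_0^{\theta}\|\psi\|_{L^{p+1}([j,j+1]\times K\times S^2)}^2\les\epsilon_0^\theta\int_j^{j+1}\cK_R .
\]
Taking $\epsilon$ and $\epsilon_0$ small and using \eqref{K0} completes the proof.
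\end{proof}

This proves Theorem \ref{T2} for $\a\le5.3$. \emph{In the rest of this section and in Section \ref{S4} we assume $\a>5.3$}, so that $p<\frac75$.

\subsection{Passage to the limit}
A distributional solution of \eqref{red} on $\R\times\R\times S^2$ is called \emph{non-radiating} if
\begin{equation}\label{NR}
\sup_{T\ge1}\frac1T\int_{-T}^T\cK(t)\,dt<\infty,\qquad\cK(t)=\int\jx^{1/2}e^\sharp .
\end{equation}

\begin{Prop}\label{P32}
If Theorem \ref{T2} fails, there is a nonzero non-radiating solution.
\end{Prop}
\begin{proof}
By Proposition \ref{P31} with $R=4R_0$ and time translation, there are solutions $\psi_i$ and times $T_i$ with $\nu_i:=\nu(T_i)\ge iE[\psi_i]>0$. The existence of a bad integer forces $E\gtrsim\epsilon_0$, so $\nu_i\to\infty$. Let $R_i\to\infty$ so slowly that $C_{R_i}\le i$. Then $\int_0^{T_i}\cK_{R_i}\les\nu_i$.

By the weak type maximal inequality, at least half of the bad integers $j$ satisfy
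\[
\int_{[j-T,j+T]\cap[0,T_i]}\cK_{R_i}\le CT\quad\text{for all }T\ge1,
\]
with $C$ independent of $i$. Among them choose $j_i$ with $j_i\to\infty$ and $T_i-j_i\to\infty$. By \eqref{gru}, a subsequence of $\psi_i(j_i+\cdot)$ converges in $L^{p+1}_{\rm loc}$. The limit solves \eqref{red} and satisfies $\int_0^1\int_K|\psi|^{p+1}\ge\epsilon_0$. It satisfies \eqref{NR} by lower semicontinuity.
\end{proof}

\subsection{Energy at the photon sphere}
Condition \eqref{NR} degenerates at $x=0$. We now show that no energy is concentrated there at high frequency. For dyadic $L$ let $\psi_{[L]}=\sum_{L\le\ell<2L}\psi_\ell$.

\begin{Prop}\label{P33}
A non-radiating solution has finite, conserved energy. There is $c>0$ such that, for each compact interval $K$,
\[
\sup_{T\ge1}\frac1T\int_0^T\!\int_Ke[\psi_{[L]}]\,dt\le C_{K,\psi}L^{-c}.
\]
\end{Prop}
\begin{proof}
We first estimate the source. On a unit shell $[k,k+1]\times S^2$ we have $\|\psi\|_{H^{1/2}}^2\les U(k)^{-1}\int e^\sharp$. Since $2p<3$, H\"older's inequality and $H^{1/2}\subset L^3$ bound the difference between $\cN$ and its rotation by an angle $s$, in $L^2$, by $Cs^{c}\|\psi\|_{H^{1/2}}^p$. As $FU^{-p/2}\les\jx^2$, it follows that
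\begin{equation}\label{src}
\|F\cN_{[L]}(t)\|_{L^2(|x|\le X)}\les X^CL^{-c}\Big(\int e^\sharp(t)\Big)^{p/2},\qquad X\ge1 .
\end{equation}
For each $\ell$, mollifying in $t$ and using a localized form of \eqref{lag} gives $\pa_t\psi_\ell\in L^2_{\rm loc}$. Hence $\psi_\ell$ is, locally, an energy class solution of the inhomogeneous linear equation.

Fix a cutoff $0\le\chi(x)\le1$ equal to $1$ on $K\cup[-1,1]$, and a time $t_0$ with $\cK(t_0)<\infty$. Put $e_L=\int\chi\,e[\psi_{[L]}](t_0)$. Let $u$ solve the homogeneous linear equation with data $\chi\cdot(\psi_{[L]},\pa_t\psi_{[L]})$ at $t_0$, and put $E_u=\int e[u]$. Write $e[\cdot,\cdot]$ for the bilinear form of $e$. On the support of $\chi'$ we use $\|\psi_{[L]}\|\le L^{-1}\|\nabla\psi\|$, and obtain
\[
E_u\les e_L+L^{-2}\cK(t_0),\qquad\int e[u,\psi_{[L]}](t_0)=e_L+O(L^{-1}\cK(t_0)).
\]

We claim that for $X\ge1$ and $L\ge2$,
\begin{equation}\label{lin}
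\int_{t_0}^\infty\!\int_{|x|\le X}e[u]\,dt\les(X^{3/2}+\log^2L)E_u .
\end{equation}
For $|x|\ge\frac12$ this is the linear case of Proposition \ref{P31}. Near $x=0$ we use Proposition \ref{quoted}(i), which applies because the data are supported in a fixed compact set. It controls $u$, $u_x$ and, for $|x|\ge L^{-3}$, also $\nabla u$. For $|x|\le L^{-3}$ use $\|\nabla u\|\les L\|u\|$ and the embedding $H^1\subset L^\infty$ in $x$. Finally \eqref{lag} controls $u_t$.

Let $T=X^2=L^\delta$ with $\delta>0$ small, and set
\[
\bar\cK=\frac1T\int_{t_0}^{t_0+T}\cK,\qquad\sigma=\int_{t_0}^{t_0+T}\|F\cN_{[L]}\|_{L^2(|x|\le CT)}\,dt .
\]
On $[t_0,t_0+T]$ the pairing $\int e[u,\psi_{[L]}]$ changes by at most $CE_u^{1/2}\sigma$. The energy of $\psi_{[L]}(t)$ in $|x|\ge X$ is $\les X^{-1/2}\cK(t)$. By the energy inequality, its energy in $|x|\le X$ is $\les e_L+\cK(t_0)+\sigma^2$. Averaging the pairing in time and using \eqref{lin}, we get
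\[
e_L\les L^{-1}\cK(t_0)+E_u^{1/2}\Big(\sigma+X^{-1/4}\big(\bar\cK+e_L+\cK(t_0)+\sigma^2\big)^{1/2}\Big).
\]
For large $L$ this yields
\begin{equation}\label{eL}
e_L\les L^{-\delta/4}\big(\cK(t_0)+\bar\cK\big)+\sigma^2 .
\end{equation}

By \eqref{src}, $\sigma^2\les L^{-c}\bar\cK^p$ when $\delta$ is small. By \eqref{NR}, $\bar\cK\le C_\psi(1+|t_0|)$. Summing \eqref{eL} over $L$ shows that $e[\psi]$ is integrable over every bounded time interval. The local energy identity then shows that $E$ is finite and conserved.

Now \eqref{src} improves to $\sigma^2\les L^{-c}E^p$. By \eqref{NR}, the averages of $\cK(t_0)+\bar\cK$ over $t_0\in[0,T']$ are bounded uniformly in $L$ and $T'\ge1$. Averaging \eqref{eL} finishes the proof.
\end{proof}

\section{Rigidity of non-radiating solutions}\label{S4}

\begin{Prop}\label{rigid}
Every non-radiating solution is zero.
\end{Prop}
We suppose that $E>0$ and derive a contradiction.

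\subsection{Time averages}
Choose $T_i\to\infty$ such that the averages over $[0,T_i]\times S^2$ of
\[
\psi_t^2,\quad\psi_x^2,\quad|\nabla\psi|^2,\quad|\psi|^{p+1},\quad\psi^2,\quad(\pa_x\psi_\ell)^2,\quad\psi_\ell^2
\]
converge, as Radon measures in $x$, to $\Theta,D,A,B,n^2,D_\ell,n_\ell^2$ respectively. We write these measures as densities. By the Cauchy--Schwarz and Jensen inequalities, $n$ and $n_\ell$ lie in $H^1_{\rm loc}$, and
\[
n'^2\le D,\qquad n_\ell'^2\le D_\ell,\qquad B\ge n^{p+1}.
\]
Proposition \ref{P33} gives $D=\sum D_\ell$ and $A=\sum\ell(\ell+1)n_\ell^2$.

By \eqref{NR}, no energy is lost at $x=\pm\infty$ in the limit. Averaging \eqref{lag} with $q\uparrow1$ gives $\int\Theta=\int D+UA+Vn^2+FB$. Hence
\begin{equation}\label{Ele}
E\le\int D+UA+Vn^2+FB .
\end{equation}
Let $f$ be increasing, with $f(0)=0$ and $f'$ constant near each end of $\R$. Averaging \eqref{mor} gives
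\begin{equation}\label{avg}
\int f'D-\frac14f'''n^2-\frac12fV'n^2+\frac12|fU'|A+\frac\theta2F(f'-Yf)B=0 .
\end{equation}
To justify this, first multiply $f$ by $\chi(x/X)$. The terms containing derivatives of $\chi$ tend to zero, because the averaged energy is finite. The other terms are nonnegative for large $|x|$.

Define $m>0$ by
\begin{equation}\label{m}
m^{2\a}=3.3(\a+2)\Lambda E,\qquad\Lambda=\max\{3,24m^2\}.
\end{equation}

\begin{Lem}\label{L41}
For $0<x\le\bar x$ and $c\in\{\frac12,1\}$,
\[
B\le m^2n^2+\frac A{6\a},\qquad\frac\theta2F\Big(Y-\frac cx\Big)_+\frac1{6\a}\le\frac{|U'|}{8c}.
\]
\end{Lem}
\begin{proof}
Lemma \ref{hardy} gives
\begin{equation}\label{amp}
\|\psi(t,x)\|^2\le r^2\log\frac1{1-\mu}\,E .
\end{equation}
On $[0,\bar x]$ this is at most $3.3rE\le m^{2\a}/\Lambda$. By H\"older's inequality, \eqref{sph} and concavity,
\[
\int_{S^2}|\psi|^{p+1}\le\|\psi\|^2\big(\|\psi\|^2+4\|\nabla\psi\|^2\big)^{1/\a}\le(\Lambda\|\psi\|^2)^{1/\a}\Big(\|\psi\|^2+\frac4{\a\Lambda}\|\nabla\psi\|^2\Big).
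\]
This proves the first bound. Since $x\le3(r-3)$, we have $Y-\frac cx\le\frac3{4c}(r-3)Y^2$. Also $Y\le2(\a-1)r^{-2}$ and $F\le1-\mu$. Hence $F(Y-\frac cx)_+\le\frac3{2c}(\a-1)^2|U'|$, which proves the second.
\end{proof}

\begin{Lem}\label{L42}
Let $\cP=m^2\int_0^{\bar x}xUn^2$. Then $m^{-2}\le14\a$, and
\begin{equation}\label{EP}
E\le4(\a+1)\cP+2m^4\int r^4|xU'|A .
\end{equation}
\end{Lem}
\begin{proof}
Take $f=x$ in \eqref{avg} and write $1-xY\ge\frac12-(xY-\frac12)_+$. On $[0,\bar x]$ we have $\frac\theta2FY\le U$. So \eqref{V} and Lemma \ref{L41} give
\begin{equation}\label{vir}
\int\frac23D+\frac14Vn^2+\frac14|xU'|A+\frac\theta4FB\le\cP .
\end{equation}
If $\cP=0$, then $n$, $A$, $D$ and $B$ vanish, and $E=0$ by \eqref{Ele}. Thus $\cP>0$. By Lemma \ref{hardy} and \eqref{vir}, $n(x)^2\le4(x+9)\cP$ for $x\ge0$. Inserting this in the definition of $\cP$, and using \eqref{elem} and $\bar x\le1.5\a$, gives $1\le14\a m^2$.

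It remains to bound $\int UA$. Put
\[
a_\ell=\ell(\ell+1)\int|xU'|n_\ell^2,\qquad d_\ell=\int D_\ell,\qquad S=1.3m^4\int r^4|xU'|A .
\]
We may assume $S<\infty$. Apply the second inequality in \eqref{sph} to the three rotational derivatives of $\cN$. Since $\ell\le\frac{2\ell(\ell+1)}{2\ell+1}$ and $\a\ge4$, this gives
\[
\sum\ell\|\cN_\ell\|^2\le2p^2\big\||\psi|^{2/\a}\big\|_{L^4}^2\|\nabla\psi\|^2\le2p^2\|\psi\|^{4/\a}\|\nabla\psi\|^2 .
\]
Note that $x^2(1-\mu)^2=\frac12\varkappa r^4|xU'|$ and $p^\a\le\a+2$. From \eqref{amp}, \eqref{elem} and \eqref{m} we get
\begin{equation}\label{Sb}
x^2F^2\sum\ell\|\cN_\ell\|^2\le1.3\,(9.9p^\a E)^{2/\a}r^4|xU'|\,\|\nabla\psi\|^2\le1.3m^4r^4|xU'|\,\|\nabla\psi\|^2 .
\end{equation}

For $s>0$ let $\sigma$ be the bounded operator with eigenvalues $\sigma_\ell=(1-e^{-s\ell})/s\le\ell$. The operator $1-s\sigma$ is given by the Poisson kernel, so it is a contraction on $L^{p+1}(S^2)$. Hence $0\le\int_{S^2}\cN\sigma\psi\le\frac2s\int_{S^2}|\psi|^{p+1}$.

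Multiply \eqref{red} by $\sigma(x\psi_x+\frac12\psi)$ and average, with a cutoff as in \eqref{avg}. The term $\frac12F\cN\sigma\psi$ has the good sign. The term $xF\cN\sigma\psi_x$ is estimated by \eqref{Sb}. With $a=\sum\sigma_\ell a_\ell$ and $d=\sum\sigma_\ell d_\ell$, inequality \eqref{V} gives
\[
\tfrac56d+\tfrac12a\le\sqrt{Sd},\qquad\text{and therefore}\qquad ad\le0.4S^2 .
\]
Letting $s\to0$, we obtain $(\sum\ell a_\ell)(\sum\ell d_\ell)\le0.4S^2$.

Finally, $\int Un_\ell^2=\int|xU'|n_\ell^2-2\int xUn_\ell n_\ell'$ and $x^2U^2\le0.65|xU'|$. Thus
\[
\int UA\le\sum\big(a_\ell+\sqrt{5.2}\,\ell\sqrt{a_\ell d_\ell}\big)\le\int|xU'|A+1.5S .
\]
Together with \eqref{Ele} and \eqref{vir}, this proves \eqref{EP}.
\end{proof}

\subsection{The multiplier for large $x$}
We take $f=x$ for $x\le0$. Suppose $f$ has been continued to an interval $[0,x_1]$, with $0<x_1<\bar x$, $f'(0)=1$, and $\eta\ge0$ nondecreasing. A subscript $1$ denotes the value at $x_1$. For $0<\delta\le1$, call $f$ \emph{$\delta$-admissible} if
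\begin{equation}\label{adm1}
\eta_1\ge Y_1,\qquad z_1\le1,\qquad\log f_1'\le x_1Y_1,
\end{equation}
and if, for every $w\in H^1(0,x_1)$,
\begin{equation}\label{adm2}
\frac\theta2m^2\int_0^{x_1}F(z-1)_+w^2\le(1-\delta)\int_0^{x_1}w'^2+\frac14\int_{[0,x_1]}w^2d\eta .
\end{equation}
The last integral includes any jump of $\eta$ at $0$. Define $J$ and $h$ by
\begin{equation}\label{J}
\frac{m^2}J=\frac{\eta_1^2}{4F_1}(f_1')^{1/\a},\qquad h=\max\{1,\eta_1\}.
\end{equation}
Since $x_1Y_1\le\int_0^{x_1}Y=\a\log(3F_1)$, we have
\begin{equation}\label{meta}
m^2\le\tfrac34J\eta_1^2 .
\end{equation}
We continue $f$ to $x\ge x_1$ by solving
\begin{equation}\label{tail}
\eta'=-\frac{\eta^2(1-z_+)}{2(\a-1)} .
\end{equation}

\begin{Prop}\label{P42}
Let $f$ be $\delta$-admissible with $J\ge1$. Put $I=\int_0^\infty dx/f'$ and $\Xi=\sup_\R r^4x/f$. Then
\begin{equation}\label{key}
J^\a\le2.7\max\{126Jh^3,\,69\sqrt{\a J}\}\Big(4(\a+1)\Big(4+\frac{1.2}\delta\Big)Im^2+5.4\,\Xi m^4\Big).
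\end{equation}
\end{Prop}
\begin{proof}
The conditions $\eta\ge Y$ and $z\le1$ persist on $[x_1,\bar x]$. Indeed, $(FY)'\le0$ means $-Y'\ge Y^2/\a$. So $(\eta-Y)'>0$ wherever $\eta=Y$. Wherever $z=1$ we have $z'=Y'/Y+Y-\eta<0$. Beyond $\bar x$ we have $z\le0$. Thus $\eta$ decreases to $0$ on $[x_1,\infty)$.

For $x>x_1$, use $B\ge n^{2+2/\a}$ and minimize over $n$:
\begin{equation}\label{KO}
\frac14f'\eta'n^2+\frac\theta2Ff'(1-z)B\ge-\frac\theta4|\eta'|f'\Big(\frac{\a|\eta'|}{2F(1-z_+)}\Big)^\a=-\frac\theta4\Big(\frac\a{\a-1}\Big)^\a|\eta'|f'\Big(\frac{\eta^2}{4F}\Big)^\a .
\end{equation}
On $[x_1,\bar x]$ the logarithmic derivative of $f'\eta^{2\a-2}F^{-\a}$ equals $-Y\zeta'$, and
\[
-\int_{x_1}^xY\zeta'=z_1-z+\int_{x_1}^xY'\zeta\le1 .
\]
For $x\ge\bar x$ the product $f'\eta^{2\a-2}$ is constant and $r^2F^\a$ increases. There $1/\eta$ has slope $\frac1{2(\a-1)}$, so $\frac{\eta r}{\a+2}\le\eta+2(1-\eta/\eta_1)$. Consequently, for all $x\ge x_1$,
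\[
f'\Big(\frac{\eta^2}{4F}\Big)^\a\le e\,\frac{m^{2\a}}{J^\a}\cdot\frac{\big(\eta+2(1-\eta/\eta_1)\big)^2}{\eta_1^2}.
\]
We have $(\frac\a{\a-1})^\a\le3.06$. Integrating in the variable $\eta$, we find that the integral of \eqref{KO} is at least $-\cR$, where
\[
\cR=0.7\,\theta\Big(\eta_1+2+\frac4{\eta_1}\Big)\frac{m^{2\a}}{J^\a}.
\]

To apply \eqref{avg}, we modify $\eta$ beyond a large $X$ so that it decreases linearly to $0$ on $[X,2X]$. On that interval $|\eta'|\sim X^{-2}$, $f'\les X^{2\a-2}$ and $F^{-\a}\les X^2$. By the first inequality in \eqref{KO}, the additional loss is $O(X^{-1})$.

Now use $D\ge n'^2$ and \eqref{wform} with $w=\sqrt{f'}\,n$.
\begin{itemize}
\item On $x<0$, the terms in $n$ contribute at least $\frac1{36}w(0)^2$ by Lemma \ref{hardy}, and the nonlinear term is nonnegative.
\item On $x>0$, the term in $V'$ is nonnegative.
\item On $[0,x_1]$ we have $\zeta\le x$. By Lemma \ref{L41}, the negative part of the nonlinear term is at most $\frac\theta2m^2F(z-1)_+w^2+\frac18|fU'|A$. The first summand is absorbed by \eqref{adm2}.
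\end{itemize}
Letting $X\to\infty$ gives
\[
\frac1{36}w(0)^2+\delta\int_0^\infty w'^2+\frac38\int|fU'|A\le\cR .
\]
Hence $f'n^2\le(36+x/\delta)\cR$ for $x\ge0$. By \eqref{elem}, $\cP\le(4+1.2/\delta)Im^2\cR$. Then \eqref{EP} gives
\[
E\le\Big(4(\a+1)\Big(4+\frac{1.2}\delta\Big)Im^2+5.4\,\Xi m^4\Big)\cR .
\]
By \eqref{m},
\[
\cR\le2.7\,\Lambda\Big(\eta_1+2+\frac4{\eta_1}\Big)J^{-\a}E .
\]
Finally, $\eta_1+2+4/\eta_1\le7\max\{\eta_1,1/\eta_1\}$. Inequality \eqref{meta} and the bound $m^{-2}\le14\a$ show that $\Lambda(\eta_1+2+4/\eta_1)\le\max\{126Jh^3,69\sqrt{\a J}\}$. Dividing by $E$ proves \eqref{key}.
\end{proof}

It remains to construct an admissible $f$ that violates \eqref{key}.

\subsection{The case $5.3<\a\le60$}
Let $\Phi=(Z-1)/5$ if $\a\le21$, and $\Phi=(\a+37)/55$ if $\a>21$. Then
\begin{equation}\label{Phi}
(1+s/4)(1-e^{-s}-s/Z)\le\Phi,\qquad s\ge0 .
\end{equation}
In the first case, optimizing over $Z\ge1$ reduces \eqref{Phi} to $1-e^{-s}\le s$ and to the inequality
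\[
(1+s/4)(1-e^{-s})+\tfrac15\le\sqrt{\tfrac45s(1+s/4)}\qquad(s\ge0.19).
\]
In the second case the left side of \eqref{Phi} is at most $(Z+4)^2/(16Z)$. This is convex in $\a$, and is at most $\Phi$ at $\a=21$ and at $\a=60$.

Take $\eta$ constant on $(0,x_1]$, equal to $\eta_1=Y_1$. Here $x_1\in(0,\bar x)$ is the unique solution of
\[
Y_1^2=2m^2\Phi\big(F_1-\tfrac13\big).
\]
Then $z=Y(1-e^{-\eta_1x})/\eta_1$, and \eqref{adm1} holds. We have
\[
w(x)^2\le\Big(x+\frac4{\eta_1}\Big)\Big(\frac{\eta_1}4w(0)^2+\int_0^{x_1}w'^2\Big).
\]
Applying \eqref{Phi} with $s=\eta_1x$, and using \eqref{Z}, gives
\[
\frac\theta2m^2\int_0^{x_1}F(z-1)_+\Big(x+\frac4{\eta_1}\Big)\le\frac{2\theta m^2\Phi}{\eta_1^2}\int_0^{x_1}FY=1-\theta .
\]
So $f$ is $\theta$-admissible. By \eqref{J},
\[
J\ge\frac2{\Phi\,\gamma(r_1)},\qquad\gamma(r)=\frac{2(r-3)}{3(r-2)}e^{2x/r^2}\le0.73\min\big\{1,(r/4)^7,(r/5)^2\big\}.
\]
The last bound is a one-variable inequality for $r\ge3$. The maximum of $\gamma$ is $0.7296\ldots$, near $r=9.3$.

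Since $2(\a-1)\ge8$, equation \eqref{tail} gives $f'\ge(1+\eta_1x/8)^8$ for all $x\ge0$. Hence $I\le\frac8{7\eta_1}$. For $x\ge0$ we also have $r\le\max\{x,3+0.54x\}$, and
\[
s\max\{s,3+0.54s\}^4\le100\int_0^s(1+\tau/8)^8d\tau\qquad(s\ge0).
\]
Taking $s=\min\{1,\eta_1\}x$ gives $\Xi\le100\max\{1,\eta_1^{-4}\}$.

By \eqref{meta}, the last factor in \eqref{key} is at most $4.2(\a+3)^2Jh+304J^2h^4$. Therefore
\begin{equation}\label{fin}
J^{\a-3}\le1.04\cdot10^5\,\max\big\{h^3,\,0.55\sqrt{\a/J}\big\}\Big(h^4+0.014\,\frac{(\a+3)^2h}J\Big).
\end{equation}

We now remove the dependence on $r_1$. Let $r_*=4$ if $\a\le12$ and $r_*=5$ otherwise. Put
\[
H=\max\Big\{1,\frac{r_*^2}{r_1^2}\Big\},\qquad\bar h=\max\Big\{1,\frac{2(\a-1)}{r_*^2}\Big\},\qquad
\bar J=\begin{cases}40/(\a-5.3),&\a\le21,\\150/(\a+37),&\a>21.\end{cases}
\]
Then $h\le\bar hH$ and $J\ge\bar J>1$. The bound on $\gamma$ also gives $J^{\a-3}\ge\bar J^{\a-3}H^7$. So \eqref{fin} holds with $(J,h)$ replaced by $(\bar J,\bar h)$. The following table shows that it cannot hold.
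\[
\begin{array}{c|cccccc}
\a&(5.3,9]&(9,12]&(12,21]&(21,26]&(26,36]&(36,60]\\\hline
\log(\text{left side})\ge&12.1&14.2&16.0&17.0&19.9&23.7\\
\log(\text{right side})\le&11.8&14.0&15.5&16.9&19.2&22.8
\end{array}
\]
On each interval the right side increases with $\a$, so it suffices to evaluate it at the right endpoint. On each interval except the first, $(\a-3)\log\bar J$ is concave, so it suffices to evaluate it at both endpoints. On the first interval its minimum is $12.12\ldots$, near $\a=6.1$.

\subsection{The case $\a>60$}
Here a single jump of $\eta$ is not enough, and we distribute the convexity. On $[0,\bar x]$ solve
\[
\eta'=2\theta m^2F(z-1)_+,\qquad\zeta'=1-\eta\zeta,\qquad\eta(0)=\zeta(0)=0 .
\]
Let $x_1$ be the first point at which both $\eta\ge Y$ and $z\le1$. Since $xY>1$ somewhere, $\eta$ is not identically zero. Hence $0<x_1<\bar x$ and $Y_1=\min\{\eta_1,1/\zeta_1\}$.

Let $k=x_1^{-1}\log f_1'$. Convexity of $\log f'$ gives $k\le\eta_1$ and $f_1\le\int_0^{x_1}e^{kx}dx\le f_1'/k$. So $k\le Y_1$. Thus \eqref{adm1} holds, and \eqref{adm2} holds with $\delta=1$.

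We next show that
\begin{equation}\label{eta2}
\eta_1\le2Y_1 .
\end{equation}
The function $\Pi(x,\zeta)=2\theta m^2\int_0^\zeta s(FYs-F)_+\,ds$ is nonincreasing in $x$, and $\zeta''=-\pa_\zeta\Pi-\eta\zeta'$. So $\frac12\zeta'^2+\Pi$ is nonincreasing along the solution. Its initial value is $\frac12$, so $\eta\zeta=1-\zeta'\le2$. This gives \eqref{eta2}.

To bound $J$, note that on $\{z>1\}$,
\[
(\eta^2/4)'=\theta m^2F\big(Y-\eta-Y\zeta'\big).
\]
On each component of $\{z>1\}$ in $(0,x_1)$ we have $\int FY\zeta'=[Fz]-\int(FY)'\zeta\ge0$, since $z=1$ at both endpoints. On the rest of $(0,x_1)$ we have $\eta<Y$. With $\beta=\a^{-1}\log f_1'\in[0,2x_1/r_1^2]$, it follows that
\[
\frac{\eta_1^2}4\le\theta m^2\int_0^{x_1}F(Y-\eta)\le m^2\Big(F_1-\frac{1+\beta}3\Big).
\]
Therefore
\[
\frac1J\le e^\beta\big(1-b(1+\beta)\big),\qquad b=\frac{r_1}{3(r_1-2)} .
\]
We bound the right side in three ranges of $r_1$.
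\begin{itemize}
\item If $r_1\le6$, it is at most $1-b\le\frac12$.
\item If $6\le r_1\le12.5$, it is at most $be^{1/b-2}\le0.67(r_1/12.5)^{1/5}$.
\item If $r_1\ge12.5$, it increases with $\beta$ on the allowed interval, and at $\beta=2x_1/r_1^2$ it is less than $0.67$.
\end{itemize}
With $H=\max\{1,12.5/r_1\}$, we conclude that
\begin{equation}\label{J2}
J\ge H^{1/5}/0.67 .
\end{equation}

Let $l=\max\{r_1,4/\eta_1\}$. By \eqref{tail}, $f'\ge(1+\eta_1(x-x_1)/4)^4$ for $x\ge x_1$. So $f'\ge\max\{1,(r/l)^4\}$ for all $x\ge0$. Since $dx\le3\,dr$ and $(r^4x)'\le5.4r^4$ there, we get $I\le4l$ and $\Xi\le5.4l^4$.

Put $\varrho=\a H/12.5\ge4.8$. By \eqref{eta2}, $h\le4\varrho^2/\a$ and $\eta_1l\le4\varrho$. By \eqref{meta}, the last factor in \eqref{key} is at most
\[
1016J\varrho^3+4200J^2\varrho^4\le4400J^2\varrho^4 .
\]
The maximum in \eqref{key} is at most $126J(4\varrho^2/\a)^3$, because $\a>60$ and $J\ge1.49$. Hence $J^{\a-3}\le\a^7H^{10}/900$. Combined with \eqref{J2}, this gives
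\[
0.67^{3-\a}\le\a^7/900 .
\]
At $\a=60$ the left side exceeds $8\cdot10^9$ and the right side is less than $4\cdot10^9$. The ratio of the left side to the right side increases for $\a\ge60$. This contradiction proves Proposition \ref{rigid}.\qed

\section{Proof of the main theorem}

Theorem \ref{T2} follows from Proposition \ref{P31} when $\a\le5.3$, and from Propositions \ref{P32} and \ref{rigid} when $\a>5.3$.

By Proposition \ref{quoted}(ii), it suffices to prove Theorem \ref{T1} for $p\le\frac53$. We bound the last term in \eqref{mwy}. Its domain of integration lies in $\{\tv\ge0,\ t\le T_1\}$ for all large $T_1$.

For such $T_1$, the hypersurface $\tSi_0$ meets $\{t=T_1\}$ at $x=x_-$, and $x_-\to-\infty$ as $T_1\to\infty$. The union of $\tSi_0\cap\{x\ge x_-\}$ and $\{t=T_1,\ x\le x_-\}$ is a spacelike Cauchy hypersurface of the exterior. We prescribe data on its two pieces as follows.
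\begin{itemize}
\item On the first piece, take the data of $\psi=r\phi/3$. Their energy flux is $\les\cE_0$.
\item On the second piece, take $\psi_t=0$ and $\psi(x,\omega)=\psi(x_-,\omega)$. The energy of these data tends to zero as $T_1\to\infty$, because $\phi$ is smooth on $\tSi_0$ and $U$, $V$, $F$ decay exponentially as $x\to-\infty$.
\end{itemize}
For large $T_1$ we obtain a finite energy solution of \eqref{red} with $E\les\cE_0$. By finite speed of propagation it agrees with $r\phi/3$ on $\{\tv\ge0,\ t\le T_1\}$. Theorem \ref{T2} now gives
\[
\iint_{0\le\tv\le T,\ x\in K}|\phi|^{p+1}d\mathrm{vol}\les\cE_0
\]
uniformly in $T$. Inserting this in \eqref{mwy} and letting $T\to\infty$ proves Theorem \ref{T1}.\qed

\end{document}
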